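\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{Exact sum rules and lower bounds for atomic effects in searches for neutrino magnetic moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Limits on the neutrino magnetic moment usually treat electron binding in the stepping approximation. We derive results that hold for the full nonrelativistic Coulomb Hamiltonian, with all correlations included. In magnetic scattering, the energy-integrated deficit in the number of active electrons equals two thirds of the total binding energy of the atom. The leading correction at large energy transfer is positive, contrary to an earlier calculation, and is absent in weak scattering. We also bound both signals from below in a finite energy window.
\end{abstract}

\section{Introduction}
\label{intro}
A neutrino magnetic moment (NMM) within reach of present detectors would signal physics beyond the Standard Model (SM). Laboratory limits, such as $2.9\times10^{-11}\mu_B$ for reactor antineutrinos~\cite{gemma} and $6.4\times10^{-12}\mu_B$ for solar neutrinos~\cite{xe22}, come from scattering on electrons at energy transfers $T$ comparable to atomic binding energies.

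Kouzakov, Studenikin and Voloshin~\cite{ksv12} supported the reactor limit by means of the stepping approximation~\cite{kopeikin}, in which an electron scatters as a free one once $T$ exceeds its binding energy. They concluded that binding lowers the SM and NMM cross sections and leaves their ratio unchanged. The approximation has been justified in the semiclassical limit and for the lowest hydrogen-like states, with a perturbative estimate of correlations~\cite{voloshin,ksv11}.

Later work used the relativistic random phase approximation (RRPA) for germanium~\cite{chen14} and xenon~\cite{chen17,hsieh}. In xenon the weak rate below 30\,keV came out about 25\% under the free-electron value, a figure later revised to 19\% at large $T$. The difference now matters: XENONnT obtains a solar $pp$ flux of $10.2\times10^{10}\,{\rm cm^{-2}s^{-1}}$ with stepping and $12.7\times10^{10}\,{\rm cm^{-2}s^{-1}}$ with an extrapolation of the RRPA~\cite{xe26}. Neither method has a proven error bound.

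Here we obtain results that involve no approximation to the final states of the many-electron system. We use energy moments of the response, an idea that goes back to Placzek~\cite{placzek}. Sum rules have also served to bound dark matter scattering rates from above~\cite{lasenby,barker}, whereas an exclusion limit needs a bound from below.

Section~\ref{general} fixes the framework. Section~\ref{sum} gives the sum rules and the correlation correction, and section~\ref{bounds} gives the bounds in a finite window. We conclude in section~\ref{conclusion}.

\section{Neutrino scattering on atomic electrons}
\label{general}
As in~\cite{ksv12}, the electrons are nonrelativistic, the nuclei are fixed, and the neutrino energy is large enough for the momentum transfer $q$ to run from zero to infinity. We use atomic units, $\hbar=m=e=1$, unless $\alpha$ and $m$ are displayed, in which case $\hbar=c=1$. The target is any atom, molecule or finite cluster with $N$ electrons and Hamiltonian
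\begin{equation}
H=\sum_a\frac{{\bf p}_a^2}{2}+U,\qquad
U=-\sum_{a,k}\frac{Z_k}{|{\bf r}_a-{\bf R}_k|}+\sum_{a<b}\frac1{r_{ab}} .
\end{equation}
Let $\psi$ be a ground state, with energy $E_0$, kinetic energy $K$, electron repulsion energy $U_{ee}$ and density $\rho$, and put $D=H-E_0$. For an atom, $K=|E_0|$ by the virial theorem. An unpolarized target is described by averaging over ground states.

The neutrino couples to $O=\sum_as_ae^{i{\bf q}\cdot{\bf r}_a}$, where $s_a=1$ for the charge density (label $V$) and $s_a=\sigma_a^z$ for the spin density (label $A$). With $\omega=q^2/2$, the structure factor and its inelastic moments are
\begin{equation}
S(T,\omega)=\langle O\psi|\delta(T-D)|O\psi\rangle,\qquad
M_k(\omega)=\int_{T>0}T^kS(T,\omega)\,dT .
\end{equation}
An average over ${\bf n}={\bf q}/q$ is understood in all such expectation values. The moment $M_0$ is the incoherent scattering function. The Bethe sum rule~\cite{inokuti} gives $M_1=\frac12\langle[O^\dagger,[H,O]]\rangle=N\omega$ for both couplings.

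The cross sections at $T>0$ are
\begin{align}
\frac{d\sigma_{(\mu)}}{dT}&=\frac{\pi\alpha^2}{m^2}\frac{\mu_\nu^2}{\mu_B^2}\frac{N_\mu(T)}{T},&
N_\mu(T)&=T\int_0^\infty S_V(T,\omega)\frac{d\omega}{\omega},\\
\frac{d\sigma_{\rm SM}}{dT}&=\frac{G_F^2m}{\pi}\left[g_V^2N_V(T)+g_A^2N_A(T)\right],&
N_{V,A}(T)&=\int_0^\infty S_{V,A}(T,\omega)\,d\omega ,
\end{align}
where $g_V$ and $g_A$ are the weak couplings and discrete excitations are included. In the notation of~\cite{ksv12}, which does not distinguish the spin and charge responses, $N_\mu=TI_2$ and $N_V=I_1/2m$. The stepping approximation replaces all three effective electron numbers by $\sum_in_i\theta(T-E_i)$, where $n_i$ and $E_i$ are the occupations and binding energies of the subshells.

We shall also need the pair density $h$ and the integrated deficit $B$ of incoherent scattering,
\begin{equation}
h({\bf r})=\sum_{a\ne b}\langle s_as_b\,\delta({\bf r}-{\bf r}_{ab})\rangle,\qquad
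B=\int_0^\infty[N-M_0(\omega)]\,d\omega .
\end{equation}

\section{Sum rules and the correlation correction}
\label{sum}
Let $g(x)$ be any smooth function on $x\ge0$ that is constant near $x=0$ and vanishes at large $x$. Our main result is that, as $\Lambda\to\infty$,
\begin{align}
\int_{T>0} g(T/\Lambda)[N_\mu(T)-N]\,dT&=-\frac23Kg(0)+\frac{2\pi\alpha h_V(0)}{m\Lambda}\int_0^\infty\frac{g'(x)}{x}\,dx+o(\Lambda^{-1}),\label{mainmu}\\
\int_{T>0} g(T/\Lambda)[N_{V,A}(T)-N]\,dT&=\left(\frac23K-B_{V,A}\right)g(0)+o(\Lambda^{-1}).\label{mainw}
\end{align}
To prove this we find the first three moments of $S$ about $T=\omega$, control what lies beyond them, and integrate over $\omega$. The only regularity assumed is Kato's result~\cite{kato} that $\psi$ belongs to the Sobolev space $H^2$, that is, its derivatives up to second order are square integrable.

\subsection{Central moments}
Put $e_a=e^{i{\bf q}\cdot{\bf r}_a}$ and $P_a={\bf q}\cdot{\bf p}_a$. The identity $(D-\omega)e_a=e_a(D+P_a)$ gives, for $v=O\psi$,
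\begin{gather}
v_1\equiv(D-\omega)v=\sum_as_ae_aP_a\psi,\qquad (D-\omega)v_1=u+f,\notag\\
u=\sum_as_ae_aP_a^2\psi,\qquad
f=\sum_as_ae_aDP_a\psi=i\sum_as_ae_a({\bf q}\cdot\nabla_aU)\psi .
\end{gather}
Here $v_1\in H^1$, $u\in L^2$ and $f\in H^{-1}$. The moments $c_k=\int(T-\omega)^kS\,dT$, with the elastic line included, are
\[
c_0=\|v\|^2,\qquad c_1=\langle v|v_1\rangle,\qquad c_2=\|v_1\|^2,\qquad c_3=\langle v_1|u+f\rangle .
\]
Write $X=\bar o(\omega^k)$ if $\Lambda^{-1}\int\eta(\omega/\Lambda)X(\omega)\,d\omega=o(\Lambda^k)$ for every smooth $\eta$ with compact support in $(0,\infty)$. We claim that
\begin{gather}
c_0=N+J,\qquad c_1=-\omega J,\qquad c_2=\tfrac43K\omega+\bar o(1),\qquad c_3=C_3\omega+\bar o(\omega),\label{moments}\\
J(\omega)=-\frac{2\pi h(0)}{\omega^2}+\bar o(\omega^{-2}),\qquad \int_0^\infty|J|\,d\omega<\infty .\label{tail}
\end{gather}
Here $C_3$ is a constant and $J$ is the angular average of the Fourier transform $\hat h({\bf q})$. The tail in~(\ref{tail}) is an averaged form of Kimball's relation~\cite{kimball}.

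The formula for $c_0$ is immediate, and that for $c_1$ follows from $M_1=N\omega$. The terms with $a=b$ give $\frac43K\omega$ in $c_2$. In $c_3$ they give a part odd in ${\bf q}$, which averages to zero, and a finite quadratic part, which defines $C_3\omega$.

Each term with $a\ne b$ is a sum of monomials in ${\bf q}$ times Fourier transforms $\hat F({\bf q})$ in the variable ${\bf r}={\bf r}_{ab}$. For any polynomial $y({\bf n})$ and $1\le p<\infty$,
\begin{equation}
F\in L^p(\mathbb R^3)\quad\Longrightarrow\quad \int d{\bf n}\,y({\bf n})\hat F({\bf q})=\bar o\big(\omega^{-3(p-1)/(2p)}\big).\label{Lp}
\end{equation}
Indeed, the average with $\eta$ equals $\int W(\sqrt\Lambda\,{\bf r})F({\bf r})\,d^3r$, where $W$ is a Schwartz function. H\"older's inequality bounds this by a constant times $\|F\|_p\Lambda^{-3(p-1)/(2p)}$. For bounded $F$ of compact support it is $O(\Lambda^{-3/2})$, and such $F$ are dense in $L^p$.

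Let $\xi$ denote the centre of mass of the pair, the remaining coordinates and the spins. Let $\|\cdot\|_{\bf r}$ be the $L^2$ norm over $\xi$ at fixed ${\bf r}$. By Sobolev embedding in ${\bf r}$, the function $\psi$ is bounded and continuous in this norm, so $h$ is bounded and continuous. Moreover $\|\nabla\psi\|_{\bf r}\in L^2\cap L^6$ and $\|\nabla\nabla\psi\|_{\bf r}\in L^2$.

In $c_2$ we therefore have $F\in L^3$ with a prefactor $q^2$. In $\langle v_1|u\rangle$ we have $F\in L^{3/2}$ with a prefactor $q^3$. In $\langle v_1|f\rangle$ we have $F\in L^1$ with a prefactor $q^2$, because Hardy's inequality gives $\int|\nabla\psi||\psi|/d^2\le\|\nabla\psi/d\|\,\|\psi/d\|<\infty$ for each Coulomb distance $d$. Equation~(\ref{Lp}) now yields~(\ref{moments}).

To obtain~(\ref{tail}), write $H=-\Delta_{\bf r}+1/r+H'$ and $s=s_as_b$. By the Schr\"odinger equation, the contribution $h_{ab}$ of one pair obeys
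\[
\Delta h_{ab}=\frac{2h_{ab}}r+2\langle\nabla_{\bf r}\psi|s\nabla_{\bf r}\psi\rangle_\xi+2\,{\rm Re}\,\langle s\psi|(H'-E_0)\psi\rangle_\xi .
\]
Integration by parts and Hardy's inequality, both in $\xi$, bound the last two terms by a constant times $\|\psi\|_{\bf r}^2+\|\nabla\psi\|_{\bf r}^2$. Hence $\Delta h=2h/r+F$ with $F\in L^1\cap L^3$.

We take the Fourier transform of this equation. The left side gives $-2\omega J$, and $2h(0)/r$ gives $4\pi h(0)/\omega$. The term $F$ gives $\bar o(\omega^{-1})$ by~(\ref{Lp}). So does $2[h-h(0)]/r$, by rescaling ${\bf r}$ and dominated convergence. This proves the first relation in~(\ref{tail}). The second follows from $q^2\hat h\in L^2$ and the Cauchy--Schwarz inequality.

\subsection{The remainder}
The fourth moment of $S$ diverges in general, so we use the positive measure
\begin{equation}
d\nu_\omega(T)=\frac{2(T-\omega)^4}{\omega(T+\omega)}\,S(T,\omega)\,dT .
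\end{equation}
We show that its mass is bounded uniformly in $\omega$, and that there is a constant $\kappa$ such that
\begin{equation}
\lim_{\omega\to\infty}\int\Phi(T/\omega)\,d\nu_\omega=\kappa\,\Phi(1)\label{conc}
\end{equation}
for every bounded continuous $\Phi$.

The measure $\nu_\omega$ is the spectral measure of $D$ in the vector $z=(2/\omega)^{1/2}(D+\omega)^{-1/2}(u+f)$. For large $\omega$ one has $D+\omega\ge c(-\Delta+\omega)$ with $c>0$, and also $({\bf p}+{\bf q})^2+\omega\ge({\bf p}^2+\omega)/5$. Thus
\[
\|(D+\omega)^{-1/2}f\|\le{\rm const}\cdot q\sum_a\|(-\Delta+\omega)^{-1/2}D{\bf p}_a\psi\|=o(q),
\]
where the last step uses $D{\bf p}_a\psi\in H^{-1}$ and dominated convergence. The contribution of $f$ to $z$ therefore tends to zero.

For $\chi\in H^2$ we have $\|(D/\omega-1)e_a\chi\|=O(\omega^{-1/2})$. It follows that $\|[\Phi(D/\omega)-\Phi(1)]e_a\chi\|\to0$ uniformly in ${\bf n}$, and by density the same holds for all $\chi\in L^2$. We apply this to $u/\omega=2\sum_as_ae_a({\bf n}\cdot{\bf p}_a)^2\psi$. It gives $\|z-u/\omega\|\to0$, and then $\int\Phi\,d\nu_\omega=\Phi(1)\|u/\omega\|^2+o(1)$. The diagonal terms of $\|u/\omega\|^2$ are independent of $\omega$, and the others vanish in the limit by the Riemann--Lebesgue lemma. This proves~(\ref{conc}) and bounds the mass at large $\omega$.

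At bounded $\omega$ the mass is at most $2(M_3+N^2\omega^3)/\omega$. This is bounded too, since $M_3\le{\rm const}\cdot\|v_1+\omega v\|_{H^1}^2=O(\omega)$. In particular, the elastic weight $c_0-M_0$ is $O(\omega^{-2})$, so $B$ is finite.

\subsection{Integration over the momentum transfer}
Take $j=1$ for magnetic scattering and $j=0$ for weak scattering. Put $\Gamma(x)=x^jg(x)$, $x=\omega/\Lambda$ and $t=T/\Lambda$. The quantity to be found is
\[
\Sigma=\int_0^\infty d\omega\,x^{-j}\int\Gamma(t)\,S(T,\omega)\,dT .
\]
Expand $\Gamma(t)$ to third order about $x$, with remainder $R(t,x)$. The remainder contributes
\[
\frac1\Lambda\int_0^\infty dx\int\Psi(t,x)\,d\nu_{\Lambda x},\qquad
\Psi=\frac{x^{1-j}(t+x)R(t,x)}{2(t-x)^4}.
\]
Let $g$ be constant below $x_1$ and zero above $x_2$. For $x<x_1/2$, the remainder vanishes at $t<x_1$ and grows at most linearly in $t$. For $x>2x_2$ it equals $\Gamma(t)$. In between, $|R|\le{\rm const}\cdot\min\{(t-x)^4,(1+t)^3\}$. Hence $\Psi$ is continuous in $t$, and $|\Psi|\le{\rm const}/(1+x^2)$.

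By~(\ref{conc}) and dominated convergence, the double integral tends to $(\kappa/24)\int x^{2-j}\Gamma''''dx$, which vanishes on integration by parts. Therefore
\begin{equation}
\Sigma=\int_0^\infty d\omega\,x^{-j}\left[N\Gamma+J(\Gamma-x\Gamma')+\frac{c_2\Gamma''}{2\Lambda^2}+\frac{c_3\Gamma'''}{6\Lambda^3}\right]+o(\Lambda^{-1}).
\end{equation}
The first term is the free-electron value. In the last two we may use~(\ref{moments}), since $\Gamma''$ has compact support in $(0,\infty)$. We have $\int x^{1-j}\Gamma''dx=(-1)^jg(0)$ and $\int x^{1-j}\Gamma'''dx=0$, so these two terms give $(-1)^j\frac23Kg(0)+o(\Lambda^{-1})$.

For $j=1$ the term containing $J$ is $-\int Jxg'\,d\omega$. Inserting~(\ref{tail}) gives~(\ref{mainmu}).

For $j=0$ this term is $g(0)\int J\,d\omega+\int J\beta\,d\omega$, where $\beta=g-g(0)-xg'$ vanishes near zero and is constant at large $x$. Such a function can be written as $\eta_0(x)+\sum_{i\ge0}\eta_1(2^{-i}x)$, with $\eta_{0,1}$ smooth and compactly supported in $(0,\infty)$. We apply~(\ref{tail}) to each summand, and the errors $o(2^{-i}\Lambda^{-1})$ add up to $o(\Lambda^{-1})$. The leading part vanishes because $\beta/x^2=-[(g-g(0))/x]'$. Finally, removing the elastic line replaces $\int J\,d\omega$ by $-B$. This gives~(\ref{mainw}) and completes the proof.

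\subsection{Comparison with the stepping approximation}
Three consequences follow. First, the choice $g(0)=1$ gives the sum rules
\begin{equation}
\int_0^\infty[N-N_\mu(T)]\,dT=\frac23K,\qquad
\int_0^\infty[N-N_{V,A}(T)]\,dT=B_{V,A}-\frac23K,\label{sumrule}
\end{equation}
where a smooth cutoff is understood. Unlike the sum rules of~\cite{ksv11}, which extend to negative $q^2$, they involve only physical momentum transfers.

Stepping gives $\sum_in_iE_i$ for each of these integrals. With Hartree--Fock energies~\cite{bunge}, $\frac23K$ and $\sum_in_iE_i$ are 37.6 and 34.2\,keV in germanium, and 131.2 and 123.3\,keV in xenon. The net error of stepping in $N_\mu$ is thus equivalent to shifting all edges by only 0.11 and 0.15\,keV, respectively.

Second, the choice $g(0)=0$ gives
\begin{equation}
N_\mu(T)=N+\frac{2\pi\alpha h_V(0)}{mT^2}+\bar o(T^{-2}),\qquad N_{V,A}(T)=N+\bar o(T^{-2}).\label{asym}
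\end{equation}
Whenever $h_V(0)>0$, as in helium, the averaged NMM cross section approaches the free-electron value \emph{from above}. Binding therefore does not always reduce it. Nor is stepping an upper bound when only the charge density is kept, as was stated in~\cite{hsieh}. The excess is an asymptotic effect. The $1s$ formula of~\cite{ksv11} contains a negative term of order $T^{-5/2}$, which can outweigh it in heavy atoms at experimental energies.

A perturbative two-electron calculation, equation~(38) of~\cite{ksv11}, gave a magnetic correction of the same magnitude per pair as~(\ref{asym}) but of opposite sign, and no weak correction. The sign there comes from a factor $-1$ assigned to singlet pairs. No such factor arises, because the charge density does not act on spin.

The sign in~(\ref{asym}) can be checked with the plasmon-pole model of an electron gas of density $n$, in which $S=N(\omega/\Omega)\delta(T-\Omega)$, $\Omega^2=\omega^2+\omega_p^2$ and $\omega_p^2=4\pi\alpha n/m$. Above $\omega_p$ this model gives $N_V=N$ and $N_\mu=N(1-\omega_p^2/T^2)^{-1/2}$, in agreement with~(\ref{asym}) for $h_V(0)=Nn$.

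Third, binding changes the ratio of the SM and NMM contributions. This is already visible in~(\ref{asym}), and~(\ref{sumrule}) shows that the integrated effects can differ considerably. In helium $\sigma_1^z\sigma_2^z=-1$ and there is no elastic spin scattering, so $B_A=2\langle r_{12}^{-2}\rangle$. With $K=2.90372$ and $\langle r_{12}^{-2}\rangle=1.46477$~\cite{drake}, the magnetic deficit is 52.7\,eV and the axial deficit is 27.0\,eV. Stepping gives 49.2\,eV for both.

\section{Lower bounds on the signal in a finite window}
\label{bounds}
An experiment covers a window $T_1<T<T_2$. For a weight $w(T)$, let $\mathcal R_j$ be the ratio of $\int_{T_1}^{T_2}w\,d\sigma$ to its value for $N$ free electrons, with $j=1$ (NMM) or $j=0$ (either SM response). We show that
\begin{equation}
\mathcal R_j\ \ge\ 1-\frac{\int_{T_1}^{T_2}[\ell(\omega)-Y(\omega)/N]\,\omega^{-j}d\omega}{\int_{T_1}^{T_2}w(\omega)\,\omega^{-j}d\omega}\label{window}
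\end{equation}
in the following two cases:
\begin{align*}
{\rm(a)}\quad&w=(T-T_1)(T_2-T),\\
&\ell=4K\omega/(3N),\qquad Y=T_1T_2(N-M_0)-X;\\
{\rm(b)}\quad&w=(T-T_1)(T_2-T)(T+T_1+T_2),\\
&\ell=b\omega^2+\gamma^2\omega,\qquad Y=T_1T_2(T_1+T_2)(N-M_0).
\end{align*}
Here $X(\omega)$ is the two-electron part of $M_2$, and
\begin{equation}
b=\frac{4K+\frac8{15}U_{ee}}{N},\qquad \gamma^2=\frac{4\pi}{3N}\sum_kZ_k\,\rho({\bf R}_k).
\end{equation}
Every quantity on the right of~(\ref{window}) is a property of the ground state alone.

Put $Q=[H,O]=\sum_as_ae_a(P_a+\omega)$. Separating the terms with $a=b$ gives
\[
M_2=\|Q\psi\|^2=N\omega^2+\tfrac43K\omega+X .
\]
The third moment is the standard double commutator $M_3=\frac12\langle[Q^\dagger,[H,Q]]\rangle$~\cite{puff}. Its kinetic part is $\frac12\sum_a\langle(P_a+\omega)^3-(P_a-\omega)^3\rangle$. Its potential part is $\omega\sum_{a,b}\langle s_as_b\cos({\bf q}\cdot{\bf r}_{ab})({\bf n}\cdot\nabla_a)({\bf n}\cdot\nabla_b)U\rangle$. After the angular average,
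\begin{align}
\frac{M_3}\omega={}&N\omega^2+4K\omega+N\gamma^2\notag\\
&+\sum_{a\ne b}\left\langle\frac{2s_as_b\,j_2(qr_{ab})}{r_{ab}^3}-\frac{4\pi}3(1-s_as_b)\,\delta({\bf r}_{ab})\right\rangle .
\end{align}
The contact term is nonpositive, and the spherical Bessel function obeys $|j_2(x)|\le x^2/15$. Hence $M_3\le N\omega(\omega^2+b\omega+\gamma^2)$.

Both polynomials $w=\sum_kw_kT^k$ are nonpositive outside the window for $T\ge0$, and the second has no $T^2$ term. Since $S\ge0$,
\[
\int_{T_1}^{T_2}wS\,dT\ \ge\ \sum_kw_kM_k\ \ge\ N[w(\omega)-\ell(\omega)]+Y(\omega).
\]
The left side is also nonnegative for every $\omega$. We integrate with $\omega^{-j}d\omega$ and discard the values of $\omega$ outside the window, which proves~(\ref{window}).

For $T_1=0$ in case~(b) the term $Y$ vanishes, and we obtain
\begin{equation}
\mathcal R_1\ge1-\frac{3b}{4T_2}-\frac{3\gamma^2}{2T_2^2},\qquad
\mathcal R_0\ge1-\frac{4b}{3T_2}-\frac{2\gamma^2}{T_2^2}.\label{simple}
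\end{equation}

Inequalities~(\ref{window}) and~(\ref{simple}) are exact. To put numbers into them we approximate the ground-state averages by their Hartree--Fock values. For a Slater determinant, the two-electron part of $\|\sum_ao_a\psi\|^2$ is $|\sum_io_{ii}|^2-\sum_{i,k}|o_{ik}|^2$, with sums over occupied orbitals. The first term is elastic for $O$, and it vanishes for $Q$ when the orbitals are real. Thus $M_0\le N$ and $X\le0$, so that $Y\ge0$ may be dropped.

Table~\ref{tab} shows the results. The values of $K$ and $U_{ee}=|E_0|-\sum_in_iE_i$ follow from the energies in~\cite{bunge}. For $\rho(0)$ we take the unscreened value $2\zeta(3)Z^3/\pi$, which exceeds the Hartree--Fock one. Case~(b) does not rely on the sign of $X$, and an error of $0.01N$ in $M_0$ would change its entries by less than 0.004.

\begin{table}[h]
\caption{\label{tab}Lower bounds on the weighted signal relative to free electrons, rounded down, for the energy ranges of GEMMA~\cite{gemma} and XENONnT~\cite{xe26}. Energies are in keV and $\gamma^2$ is in keV$^2$.}
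\begin{center}
\begin{tabular}{lcccccccc}
\hline
&Window&$K$&$U_{ee}$&$\gamma^2$&NMM (a)&SM (a)&NMM (b)&SM (b)\\
\hline
Ge&2.8--55&56.47&22.3&77.8&0.88&0.85&0.81&0.74\\
Xe&1--140&196.8&73.5&374&0.92&0.89&0.88&0.81\\
\hline
\end{tabular}
\end{center}
\end{table}

At a fixed allowed signal, a limit on $\mu_\nu$ scales as $\mathcal R_1^{-1/2}$. For events counted with weight~(a), binding and final-state correlations can therefore weaken a free-electron or stepping limit by at most 7\% in germanium and 5\% in xenon.

The xenon entries also exclude, within the present framework, a suppression of about 25\% that persists up to 140\,keV, as in the extrapolated model of~\cite{xe26}. This does not refute the RRPA calculation itself. That calculation stops near 30\,keV, where our bounds are weaker, and it includes relativity and finite neutrino energy. Both become important towards the upper end of the xenon window.

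\section{Conclusion}
\label{conclusion}
For the nonrelativistic Coulomb Hamiltonian, the stepping approximation can be replaced by exact statements. The integrated effect of binding on magnetic scattering from an atom is fixed by $\frac23|E_0|$. After smooth averaging, the effective electron numbers have no correction of order $1/T$. At order $1/T^2$ only the magnetic one is corrected, and the correction is positive. The two qualitative conclusions of~\cite{ksv12} thus hold only approximately.

We have derived no new experimental limit on $\mu_\nu$. The bound~(\ref{window}) does, however, allow such a limit to be set without any model of the ionized target. Its extension to relativistic electrons remains open.

\end{document}
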